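\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The classification of Veronesean caps of degree $d$\\[1mm]
\large La classification des calottes de Veronese de degr\'e $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an infinite field, or a finite field with at least $96d^3$ elements, every Veronesean cap of degree $d$ is shown to be a projection of a $d$-uple Veronese variety. Nothing is assumed about the index or the ambient dimension. For caps of maximal ambient dimension and index at least three, we lower the bound $d^{3/2}$ of Schillewaert and Struyve on the size of the field to $d+2$.

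\medskip\noindent\textbf{R\'esum\'e.}
Sur un corps infini, ou ayant au moins $96d^3$ \'el\'ements, toute calotte de Veronese de degr\'e $d$ est une projection d'une vari\'et\'e de Veronese. Lorsque la dimension ambiante est maximale et l'indice au moins trois, il suffit que le corps ait $d+2$ \'el\'ements.
\end{abstract}

\section{Introduction}

Characterizations of the Veronese surface go back to Severi \cite{Severi} in 1901. The axiomatic approach began in 1984 with Mazzocca and Melone \cite{MM}, and was continued by Hirschfeld and Thas \cite{HT}. In degree two it led to a classification: the point sets satisfying the axioms are projections of quadric Veronese varieties. This is due to Thas and Van Maldeghem \cite{TVM} for finite fields, and to Ferrara Dentice and Marino \cite{FM} and Schillewaert and Van Maldeghem \cite{SVM} in general.

Schillewaert and Struyve \cite{SS} formulated the axioms in any degree $d$. They characterized the $d$-uple Veronese variety of $\mP^n$ under three further hypotheses: $n$ is finite, the field has at least $d^{3/2}$ elements, and the ambient space is at least as large as that of the Veronese variety. The last hypothesis excludes all proper projections. Our first result removes it, and the finiteness of $n$, over all fields apart from finitely many for each $d$. Our second result keeps it and, for $n\ge3$, removes the extra restriction on the field.

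\subsection{Definitions}

Throughout, $d\geq2$ and $\K$ is a commutative field with $|\K|\ge d+2$. For a vector space $E$ over $\K$, let $\Gamma(E)\subset E^{\otimes d}$ be the span of the tensors $v^{\otimes d}$. The points $\langle v^{\otimes d}\rangle$ form the \emph{Veronese variety} of $E$. If $\dim E=n+1$, then the dual of $\Gamma(E)$ is the space of forms of degree $d$ on $E$, which has dimension $\binom{n+d}{d}$.

A \emph{rational normal curve} in $\mP(V)$ is the image of a \emph{parametrization}, that is, of a map $f:\K^2\to V$ whose coordinates span the binary forms of degree $d$. It has at least $d+3$ points, so it determines the underlying algebraic curve \cite[Theorem 1.18]{Harris}. Its tangent lines and its crossratio are therefore well defined. Two parametrizations inducing the same map on $\mP^1(\K)$ are proportional.

Let $X$ be a set of points spanning $\mP(V)$, where $V$ may have infinite dimension. Let $\Xi$ be a family of at least two projective $d$-spaces, called \emph{rational spaces}, each of which meets $X$ in a rational normal curve. The tangent line at $x$ to $X\cap\xi$ is written $T_x(\xi)$. Following \cite{SS}, $X$ is a \emph{Veronesean cap of degree $d$} if it satisfies these axioms.
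\begin{itemize}
\item[(V1)] Distinct points $x,y\in X$ are contained in exactly one member $[x,y]$ of $\Xi$.
\item[(V2)] A point common to two distinct members of $\Xi$ belongs to $X$.
\item[(V3)] If $x\in X$ lies outside $\xi\in\Xi$, then the lines $T_x([x,y])$, $y\in X\cap\xi$, fill out a plane $T(x,\xi)$.
\end{itemize}
A rational normal curve contains no line, so by (V2) two rational spaces share at most one point. We write $\cP$ for the geometry whose points are those of $X$ and whose \emph{lines} are the curves $X\cap\xi$, and we use the same symbol for a line and its rational space.

\subsection{Admissible projections are Veronesean caps}

The Veronese variety of $E$, with $\dim E\geq 3$, is a Veronesean cap \cite[\S1.2]{SS}. Call a subspace $Z\subset\Gamma(E)$ \emph{admissible} if it meets the sum of any two rational spaces trivially. The image of the variety in $\mP(\Gamma(E)/Z)$ is then an \emph{admissible projection}. It is again a Veronesean cap, because the projection is injective on the sum of any two rational spaces, and each plane $T(x,\xi)$ lies in such a sum.

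Proper admissible projections exist for all $d$ and $\K$. If $e_1,\dots,e_5\in E$ are independent, then $\sum e_i^{\otimes d}$ lies in no $\Gamma(E')$ with $\dim E'\le4$, so it spans an admissible subspace.

\section{Statement of the main results}

We first recall a fact from \cite{SS}.

\begin{prop}\label{prop:proj}
If $X$ is a Veronesean cap, then $\cP$ is a projective space. The tangent lines at $x\in X$ fill out a subspace $T_x$, and $\xi\mapsto T_x(\xi)$ is an isomorphism from the residue of $\cP$ at $x$ onto the space of lines of $T_x$ through $x$.
\end{prop}

The dimension of $\cP$ is the \emph{index} of $X$.

\begin{main}\label{main1}
Let $\K$ be infinite or have at least $96d^3$ elements. Then every Veronesean cap of degree $d$ over $\K$, of finite or infinite index, is projectively equivalent to an admissible projection of a Veronese variety. This remains true if \textup{(V3)} is replaced by the weaker assumption that $\cP$ is a projective space.
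\end{main}

\begin{main}\label{main2}
Let $X\subset\mP(V)$ be a Veronesean cap of degree $d$ and finite index $n$, with $|\K|\ge d+2$. If $n=2$, assume that $\cP$ is Desarguesian or that $3(|\K|-1)^2\ge2d^3$. Then $\dim V\le\binom{n+d}{d}$, with equality if and only if $X$ is projectively equivalent to the Veronese variety of $\K^{n+1}$.
\end{main}

\begin{remark}\upshape
For $d\ge3$ the bound $d+2$ cannot be lowered, since over smaller fields the points of a curve do not determine its tangent lines. Remark 2.2 of \cite{SS} refines the bound $d^{3/2}$, but for $n=3$ it still requires $|\K|^2+|\K|\ge1+\binom{d+1}{3}$.

For $n=2$ that remark asserts that $|\K|\ge d+2$ suffices. The argument, however, takes $d+1$ lines in general position before $\cP$ is known to be Desarguesian, and such lines are not known to exist in an arbitrary plane of that order (see \cite{GKMPV}). We avoid this step. Our inequality for $n=2$ holds whenever $|\K|\ge\max(d+2,d^{3/2})$.
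\end{remark}

\begin{remark}\upshape
One would like Main Result \ref{main1} for all Veronesean caps with $|\K|\ge d+2$. For $d\geq 3$ and $d+2\le|\K|<96d^3$ we prove this only for the caps of maximal dimension covered by Main Result \ref{main2}. The other cases remain open.
\end{remark}

\section{Basic properties of sections}

A \emph{section} is a linear form $s$ on $V$. Composing it with a parametrization of a line $m$ gives a binary form $s|_m$ of degree $d$. This form has a multiple zero at $x$ exactly when $s$ vanishes on $T_x(m)$. A form of degree $e$ on $V$ likewise restricts to a binary form of degree $ed$ on $m$, and it \emph{vanishes on $m$} if this restriction is zero.

In this section $\cP$ is a projective plane. The first lemma does not use (V3).

\begin{lemma}\label{lem:pencil}
Let $G$ be a form of degree $e$ on $V$, with coefficients in an extension of $\K$, and let $ed<|\K|$. If $G$ vanishes on $ed+1$ lines through a point $x$, then it vanishes on all lines.
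\end{lemma}
\begin{proof}
A line missing $x$ carries $ed+1$ zeros of $G$, so $G$ vanishes on it. Hence $G$ vanishes at all points other than $x$, and so on the lines through $x$ as well.
\end{proof}

For a finite set $\cA$ of lines and a line $m\notin\cA$, let $D_m$ be the divisor $\sum_{\ell\in\cA}(\ell\cap m)$ on $m$.

\begin{lemma}\label{lem:cost}
Suppose that $X$ is a Veronesean cap.
\begin{itemize}
\item[(i)] If $s$ vanishes on the lines of $\cA$, and no point of $m\notin\cA$ is on three of them, then $s|_m$ is divisible by $D_m$.
\item[(ii)] If $|\cA|=i\le d+1$ and no four lines of $\cA$ are concurrent, then vanishing on $\cA$ imposes at most $\binom{d+2}{2}-\binom{d+2-i}{2}$ linear conditions on a section.
\end{itemize}
\end{lemma}
\begin{proof}
If $s$ vanishes on two lines through $y$, then it vanishes on the plane $T_y$, and so has a multiple zero at $y$ on every line through $y$. This proves (i). By (i), adding a line to $j$ earlier ones imposes at most $d+1-j$ new conditions, which proves (ii).
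\end{proof}

\section{Proof of the Main Results}

Both results are reduced to planes in Section \ref{sec:reduce}. Sections \ref{sec:dim} and \ref{sec:max} deal with Main Result \ref{main2}, and Section \ref{sec:large} with Main Result \ref{main1}.

\subsection{The associated projective space and its planes}\label{sec:reduce}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
Distinct lines through a point have distinct tangent lines there. Let $x,y,z$ be non-collinear, and take points $u\in[x,y]\setminus\{x,y\}$ and $v\in[x,z]\setminus\{x\}$ of $X$. The planes $T(u,[x,z])$ and $T(u,[y,z])$ both contain $T_u([x,y])$ and $T_u([u,z])$, so they coincide. Hence $T_u([u,v])=T_u([u,w])$ for some point $w$ of $X$ on $[y,z]$, and $[u,v]$ meets $[y,z]$. This is the Veblen--Young axiom. By (V3), the lines through $x$ in a plane of $\cP$ correspond to a full pencil of tangent lines, which gives the other assertions.
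\end{proof}

Each subspace of $\cP$ inherits the axioms inside its own span. Call a plane $\pi$ of $\cP$ \emph{standard} if some collineation $\mP^2(\K)\to\pi$ is induced by a homogeneous polynomial map $\K^3\to V$ of degree $d$. The restriction of this map to a line is a parametrization, because its image spans a rational space.

\begin{prop}\label{prop:reduce}
Assume \textup{(V1)} and \textup{(V2)}, and let $\cP$ be a projective space all of whose planes are standard. Then $X$ is projectively equivalent to an admissible projection of a Veronese variety.
\end{prop}
\begin{proof}
The planes of $\cP$ are isomorphic to $\mP^2(\K)$, so $\cP\cong\mP(E)$ for a vector space $E$ over $\K$. On each plane $\pi$, these coordinates differ from the standard ones by a semilinear map, with field automorphism $\sigma_\pi$ say. On any line of $\pi$, the automorphism $\sigma_\pi$ relates the crossratio from $E$ to that of the rational normal curve. So planes sharing a line have the same automorphism, and hence all planes do. After twisting the scalar multiplication of $E$, we may assume that it is the identity. Then, on every subspace of $E$ of dimension $2$ or $3$, the map $\mP(E)\to X$ has a polynomial lift of degree $d$, which is unique up to a scalar.

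Fix $v_0\in E\setminus\{0\}$, and scale the lifts on the subspaces containing $v_0$ so that they agree at $v_0$. Together they define a map $f:E\to V$. Every $2$-dimensional subspace lies in a $3$-dimensional one containing $v_0$, so $f$ is a polynomial lift on it. On an arbitrary $3$-dimensional subspace, the ratio of $f$ to a polynomial lift is therefore constant along lines, and so constant. Thus, for each section $s$, the function $s\circ f$ has degree at most $d$ on every affine plane of $E$.

It follows that $s\circ f$ has degree at most $d$ on every finite-dimensional subspace of $E$. If $\K$ is infinite, interpolation in each variable shows that it is a polynomial, and restriction to a general line bounds its degree. If $|\K|=q$ is a power of the prime $p$, we use a theorem of Kaufman and Ron \cite{KR}: a function on $\K^r$ has degree at most $d$ if this holds on all affine subspaces of dimension $\lceil(d+1)/(q-q/p)\rceil$. Here that dimension is at most $2$.

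Since $f(\lambda v)=\lambda^df(v)$, these polynomials are forms of degree $d$. So $f$ factors through a linear surjection $\Gamma(E)\to V$. By (V2), the sum of two rational spaces has the same dimension in $V$ as in $\Gamma(E)$. Hence the kernel is admissible.
\end{proof}

\subsection{Dimensional analysis}\label{sec:dim}

In Sections \ref{sec:dim} and \ref{sec:max}, $X$ is a Veronesean cap and $\K$ is finite of order $q\ge d+2$. In the present section we assume that $\cP\cong\mP^n(\K)$, which is automatic for $n\geq3$. For the sake of induction we allow $n=1$.

Let $B_n$ be the space of binary forms of degree $n$, and identify $\cP$ with $\mP(B_n)$ by any collineation. Fix distinct points $a_1,\dots,a_{d+1}\in\mP^1(\K)$, and let $\pi_i$ be the hyperplane of forms vanishing at $a_i$. For a form $y$ of degree $r<n$, we identify the subspace $\mP(yB_{n-r})$ with $\mP(B_{n-r})$. If $y(a_i)\ne0$, then $\pi_i$ induces on it the hyperplane belonging to $a_i$.

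\begin{lemma}\label{lem:vanish}
A section $s$ vanishing on $\pi_1,\dots,\pi_{d+1}$ is zero.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $y$ have degree $r$ with $0<r<n$. Then $s$ vanishes on $\mP(yB_{n-r})$: either this subspace lies in some $\pi_i$, or the induction hypothesis applies to it. So $s$ vanishes at all reducible forms.

Suppose that $x=yz$, with $y$ and $z$ coprime of positive degrees $r$ and $n-r$. The spaces $yB_{n-r}$ and $zB_r$ meet only in $\K x$, so they span $B_n$. By Proposition \ref{prop:proj}, $s$ vanishes on $T_x$. Hence it has a multiple zero at $x$ on every line through $x$.

Give weight $0$ to the irreducible forms, weight $1$ to their higher powers, and weight $2$ to all other points. Let $N_r$ be the number of irreducible forms of degree $r$, up to scalars, so that $\sum_{r\mid n}rN_r=q^n+1$. Let $\theta=(q^n-1)/(q-1)$ be the number of lines through a point. There are $q\theta+1\geq q^n+1$ points, so the total weight is
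\[
2(q\theta+1)-2N_n-\sum_{r\mid n,\ r<n}N_r\ \ge\ 2(q\theta+1)-(q^n+1)\ >\ q\theta .
\]
Thus every irreducible form lies on a line of weight greater than $q>d$, and $s$ vanishes on that line.
\end{proof}

We can now run the recursion of \cite[Proposition 4.4]{SS} without its restriction on $q$.

\begin{prop}\label{prop:dim}
For $0\le i\le d+1$, the sections vanishing on $\pi_1,\dots,\pi_i$ form a space of dimension at most $\binom{n+d-i}{n}$. If $\dim V\ge\binom{n+d}{n}$, then every plane of $\cP$ spans a vector space of dimension at least $\binom{d+2}{2}$.
\end{prop}
\begin{proof}
The bound is clear for $n=1$, and for $i=d+1$ it is Lemma \ref{lem:vanish}. Otherwise, restrict to $\pi_{i+1}$. By induction on $n$ and on $d-i$, the image and kernel of this restriction have dimensions at most $\binom{n-1+d-i}{n-1}$ and $\binom{n+d-i-1}{n}$. Their sum is the required bound.

If $\dim V\ge\binom{n+d}{n}$, then the case $i=1$ shows that the span of $\pi_1$ has dimension at least $\binom{n-1+d}{n-1}$. Any hyperplane can serve as $\pi_1$, and we repeat the argument until we reach planes.
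\end{proof}

\subsection{Planes of maximal dimension}\label{sec:max}

\begin{prop}\label{prop:max}
Let $X$ have index $2$ and let $\dim V\ge\binom{d+2}{2}$. If $\cP$ is Desarguesian or $3(q-1)^2\ge2d^3$, then $\cP$ is standard.
\end{prop}

We keep these hypotheses in the next two lemmas. A \emph{double} or \emph{triple point} of a set of lines is a point on exactly two or three of them.

\begin{lemma}\label{lem:arr}
Let $x$ be a point, $m$ a line missing $x$, and $\lambda$ a line through $x$. There is a set $\cA$ of $d-1$ lines, missing $x$ and different from $m$, such that no four lines of $\cA\cup\{m,\lambda\}$ are concurrent, and $\cA\cup\{m\}$ has $t\le\min(q/2-1,\,q-d)$ triple points.
\end{lemma}
\begin{proof}
If $\cP$ is Desarguesian, choose $\cA$ in a dual conic containing $m$. At most two of its $q+1$ lines pass through $x$, and $t=0$.

Otherwise start from $\{m,\lambda\}$ and add lines one at a time. Suppose that we have $i\le d$ lines, with $t_i\le q/2-1$ triple points. At least $q^2-qt_i-(i-1)\ge q^2/2$ further lines avoid $x$ and all the triple points. Each double point is on $q-1$ further lines. So one of the available lines contains at most $\frac2q\binom i2$ double points, and we add it. The number of triple points never exceeds
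\[
\frac2q\binom{d+1}{3}=\frac{d^3-d}{3q}\le\frac q2-1,
\]
so the process can be completed. Finally $(q-1)^2\ge2d^3/3\ge(2d-3)^2$, which gives $q/2-1\le q-d$.
\end{proof}

The lines through $x$ inherit a crossratio from the pencil of lines in $T_x$. The next lemma and the idea of using $d-1$ auxiliary lines come from \cite[Lemma 4.6]{SS}. The proof below does not need general position.

\begin{lemma}\label{lem:cross}
The perspectivity between a line $m$ and the pencil at a point $x\notin m$ preserves crossratios.
\end{lemma}
\begin{proof}
Choose a line $\lambda$ through $x$, and take $\cA$ as in Lemma \ref{lem:arr}. Let $U$ be the space of sections vanishing at $x$ and on $\cA$. By Lemma \ref{lem:cost}, $\dim U\ge2$, and for $s\in U$ the form $s|_m$ is the product of a fixed form with divisor $D_m$ and a linear form $\bar s$.

Call a line $\mu$ through $x$ \emph{clear} if it contains no triple point of $\cA\cup\{m\}$. At least $q+1-t$ lines are clear, and $\lambda$ is one of them. For a clear line $\mu$ and $s\in U$, put $y=\mu\cap m$. We claim that
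\[
s\text{ vanishes on }T_x(\mu)\iff s|_\mu=0\iff\bar s(y)=0 .
\]
The form $s|_\mu$ is divisible by the divisor $D_\mu+x$ of degree $d$, which gives the first equivalence. If $s|_\mu=0$, then Lemma \ref{lem:cost}(i), applied to $\cA\cup\{\mu\}$, gives $\bar s(y)=0$. Conversely, let $\bar s(y)=0$. If $y$ is on no line of $\cA$, then it is an extra zero of $s|_\mu$. Otherwise $y$ is on exactly one line $\ell\in\cA$. Then $s$ vanishes on $T_y(\ell)$ and $T_y(m)$, hence on $T_y(\mu)$, and again $s|_\mu$ has an extra zero. This proves the claim.

If $\bar s=0$, then $s$ vanishes on $q+1-t\ge d+1$ concurrent lines, so $s=0$ by Lemma \ref{lem:pencil}. If $s$ vanishes on $T_x$, then $\bar s=0$ by the claim. Hence $\dim U=2$, and $U$ is identified both with the linear forms on $m$ and with those on $T_x/x$. This yields a projectivity from $m$ to the pencil at $x$ which agrees with the perspectivity on the clear lines. Two such projectivities, for different $\lambda$, agree in at least $q+1-2t\ge3$ points, so they are equal. As $\lambda$ was arbitrary, the lemma follows.
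\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Take two points on a line $m_\infty$. Choose projective coordinates $u$ and $v$ on their pencils, with $m_\infty$ at infinity. This identifies the points off $m_\infty$ with $\K^2$. By Lemma \ref{lem:cross}, every line outside the two pencils has an equation $v=\alpha u+\alpha'$. So $\cP=\mP^2(\K)$, and by the same lemma the crossratio on every line is the usual one. Thus each line $m=\mP(E_m)$ has a parametrization $f_m:E_m\to V$ inducing this identification.

Let $\cA$ consist of $d$ lines, no three concurrent, and let $g_\cA$ be the product of their equations. By Lemma \ref{lem:cost}, some section $s_\cA\ne0$ vanishes on $\cA$, and for $m\notin\cA$ the form $s_\cA\circ f_m$ is a scalar multiple of $g_\cA|_{E_m}$. Since $s_\cA$ is nonzero at one point off $\cA$, joining points shows that it is nonzero at all of them.

The sides of any triangle lie in a dual conic. As $q+1\ge d+3$, we can take $\cA$ to be $d$ other lines of this conic, and then the vertices are off $\cA$. Scale the parametrizations of the sides so that $s_\cA\circ f_m=g_\cA$ on each. They then agree at all three vertices.

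Now fix a point, and scale the $f_m$ for the lines through it so that they agree there. They define a map $f:\K^3\to V$. By the previous paragraph, $f|_{E_m}$ is a multiple of $f_m$ for every line $m$. Consequently $s_\cA\circ f$ is a nonzero multiple of $g_\cA$, for every $\cA$ as above.

Let $\cA$ run over the $d$-element subsets of a set of $d+2$ lines in general position. The $\binom{d+2}{2}$ forms $g_\cA$ are independent, since each is the only one not vanishing at the intersection of the two omitted lines. So every form of degree $d$ arises as $s\circ f$. Since $\dim V\le\binom{d+2}2$ by Proposition \ref{prop:dim}, every $s\circ f$ is such a form.
\end{proof}

\subsection{Planes over large fields}\label{sec:large}

Put $b=6d^3$ and $q=|\K|$, where $q$ may now be infinite.

\begin{prop}\label{prop:large}
Assume \textup{(V1)} and \textup{(V2)}, and let $\cP$ be a projective plane. If $q\ge16b$, then $\cP$ is standard.
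\end{prop}

We place the curves on an algebraic surface, show that many of them have self-intersection $1$, and use one of these to map the surface to $\mP^2$. The first step is a degree reduction of the kind used by Guth and Katz \cite{GK}. The second compares a number of curves with the Picard number, as in the work on disjoint divisors in \cite{Totaro,BPS}.

\subsubsection{A surface containing the curves}

By Lemma \ref{lem:pencil}, $V$ has finite dimension. Let $A:V\to k^4$ be a linear map whose matrix entries are algebraically independent over $\K$, in an algebraically closed field $k\supset\K$. Two rational spaces meet in just one point, so the union of their curves has one node and no other singularity. The generic projection $A$ therefore embeds this union in $\mP^3_k$. Thus each line $m$ gives a smooth rational curve $C_m\subset\mP_k^3$ of degree $d$, and two of these curves meet in a single reduced point. We identify $X$ with its image.

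Let $e=6d^2$, so that $ed=b$. Vanishing on $b+1$ concurrent curves $C_m$ imposes at most $1+b(b+1)$ conditions on a form of degree $e$ in four variables, while
\[
\binom{e+3}{3}>\frac{e^3}{6}+e^2+1>b^2+b+1 .
\]
So some nonzero form of degree $e$ vanishes on these $ed+1$ curves. One of its irreducible factors $F$, of degree $\delta\le6d^2$, vanishes on more than $\delta d$ of them. By Lemma \ref{lem:pencil}, the surface $S=\{F=0\}$ contains every $C_m$.

Fix a nonzero partial derivative $F'$ of $F$. A point of $X$ is \emph{regular} if $F'$ does not vanish there; $S$ is smooth at such a point. A line $m$ is \emph{good} if $F'$ does not vanish on $C_m$, and \emph{bad} otherwise. Every line through a regular point is good, and a good line has fewer than $b$ irregular points. By B\'ezout's theorem there are at most $\delta^2/d\le6b<q$ bad lines. In particular, good lines and regular points exist.

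\subsubsection{Self-intersection numbers}

Let $\psi:Y\to S$ be the minimal desingularization of the normalization of $S$, and let $H=\psi^*\cO(1)$. Write $K_Y$, $\rho$ and $p_g$ for the canonical class, Picard number and geometric genus of $Y$. Besides the Hodge index theorem, we use three standard facts that hold in every characteristic; a general reference is \cite{Badescu}.
\begin{itemize}
\item[(S1)] $\rho\le10+12p_g-K_Y^2$. This follows from $\rho\le b_2(Y)$, Noether's formula, and $b_1(Y)\le2h^1(\cO_Y)$.
\item[(S2)] $(\delta-4)H-K_Y$ is linearly equivalent to an effective divisor lying over the singular locus of $S$. This is adjunction. The conductor is effective, and by the negativity lemma so is the exceptional part, since $K_Y$ is nonnegative on the curves contracted by $\psi$.
\item[(S3)] Either $\rho\le2$ or $K_Y+H$ is nef. Indeed, by the cone theorem \cite{Mori}, if $\rho>2$ and $K_Y+H$ is not nef, then it is negative on a $(-1)$-curve. That curve would be contracted by $\psi$, contrary to minimality.
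\end{itemize}

For a good line $m$, let $\tC_m\cong C_m$ be the strict transform, and put $j(m)=1-\tC_m^2$. Then
\[
H\cdot\tC_m=d,\qquad K_Y\cdot\tC_m=j(m)-3,\qquad j(m)\le(\delta-4)d+3\le b,
\]
where the inequality comes from (S2). For distinct good lines, the scheme $\tC_m\cap\tC_{m'}$ embeds in $C_m\cap C_{m'}$. So $\tC_m\cdot\tC_{m'}$ is $0$ or $1$, and it is $1$ if the point $m\cap m'$ is regular. Our aim is to find many lines with $j=0$.

\begin{lemma}\label{lem:rho}
Let $J$ be a positive integer. If some regular point $x$ lies on $2J$ lines with $j\le J$, then $\rho+1\le9J^2+27d^2$.
\end{lemma}
\begin{proof}
By (S3) we may assume that $K_Y+H$ is nef. Let $R$ be the sum of the $2J$ strict transforms. Each of them has intersection number $2J-j\ge J$ with $R$. So $R$ is nef and $R^2\ge2J^2$. Also $0\le(K_Y+2H)\cdot R\le2J(J+2d)$. As $K_Y+H$ and $H$ have nonnegative squares, the Hodge index theorem gives
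\[
-K_Y^2\le2(K_Y+H)\cdot H\le(K_Y+2H)^2\le2(J+2d)^2\le3J^2+24d^2 .
\]

Suppose that an effective canonical divisor has multiplicity at least $J-1$ at $x$. It has degree at most $J-3$ on each component of $R$, so it contains $R$. Then $2J(J-3)\ge K_Y\cdot R\ge R^2\ge2J^2$, which is absurd. Hence $p_g\le\binom J2\le J^2/2$. Now (S1) gives $\rho+1\le11+9J^2+24d^2$.
\end{proof}

\begin{lemma}\label{lem:one}
Every regular point lies on more than $b$ lines with $j=0$.
\end{lemma}
\begin{proof}
For any finite set of good lines, the matrix $N=(1-\tC_m\cdot\tC_{m'})$ has rank at most $\rho+1$. For lines through a regular point it is diagonal, with entries $j(m)$. So at most $\rho+1$ of these lines have $j\neq0$. This settles the case of infinite $\K$. For finite $\K$ it suffices to prove that $\rho+1\le108d^2$, because $108d^2\le9b$ and $q\ge16b$.

Let $J$ be the least positive integer satisfying the hypothesis of Lemma \ref{lem:rho}. It exists and $J\le b$, since $j\le b$ on all good lines. If $J=1$ we are done, so let $J\ge2$. By minimality, each regular point is on fewer than $2J$ lines with $j<J$. Counting the lines that meet a fixed good line in a regular point, we find
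\[
r\ge(q-b)(q-2b)
\]
good lines with $j\ge J$. Form $N$ for these $r$ lines. Its off-diagonal entries are $0$ or $1$. A nonzero one requires an irregular intersection point, so there are at most $bq$ of them in each row.

Divide the row and the column of $m$ by $\sqrt{j(m)}$. The resulting real symmetric matrix $N'$ satisfies $\operatorname{tr}N'=r$ and $\operatorname{tr}N'^2\le r(1+bq/J^2)$. The Cauchy--Schwarz inequality for its eigenvalues yields
\[
\rho+1\ \ge\ \operatorname{rank}N'\ \ge\ \frac{(\operatorname{tr}N')^2}{\operatorname{tr}N'^2}\ \ge\ \frac{rJ^2}{J^2+bq}\ \ge\ \frac{(q-b)(q-2b)}{b(b+q)}\,J^2\ \ge\ 12J^2 ,
\]
where the last step uses $q\ge16b$. Comparison with Lemma \ref{lem:rho} gives $J^2\le9d^2$, and hence $\rho+1\le108d^2$.
\end{proof}

\subsubsection{Mapping $X$ onto $\mP^2(\K)$}

Fix a regular point $x_0$. The strict transforms of the lines through $x_0$ with $j=0$ have square $1$ and pairwise product $1$. By the Hodge index theorem they are numerically equivalent. Let $C$ be one of them. Any good line $m$ meets one of these lines in a regular point, by Lemma \ref{lem:one}. Hence $\tC_m\cdot C=1$.

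The curve $C$ is nef and $K_Y\cdot C=-3$, so all plurigenera of $Y$ vanish. By Enriques' theorem, $Y$ is birationally ruled \cite{Badescu}. It contains a rational curve of positive square, so it is rational, and $H^1(\cO_Y)=0$. The exact sequence
\[
0\to\cO_Y\to\cO_Y(C)\to\cO_{\mP^1}(1)\to0
\]
now shows that $|C|$ defines a birational morphism $\beta:Y\to\mP^2_k$. It maps each $\tC_m$ isomorphically onto a line $\Lambda_m$.

The map $\psi\circ\beta^{-1}$ is given by a quadruple $\varphi$ of coprime forms of degree $H\cdot C=d$. It sends $\Lambda_m$ birationally onto the smooth curve $C_m$, which also has degree $d$. So $\varphi$ has no base point on $\Lambda_m$ and maps it isomorphically onto $C_m$. In particular the lines $\Lambda_m$ are distinct, and $\Lambda_m\cap\Lambda_{m'}$ maps to $m\cap m'$. Every point of $X$ is on a good line through $x_0$. Hence the inverse isomorphisms $C_m\to\Lambda_m$ combine to an injection $\iota:X\to\mP^2_k$.

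Take four regular points $x_1,\dots,x_4$, no three collinear; for instance, take two on each of two good lines, away from their intersection. Their images form a frame, and we choose coordinates in which it is the standard frame.

\begin{lemma}\label{lem:coll}
The map $\iota$ is a collineation from $\cP$ onto $\mP^2(\K)$.
\end{lemma}
\begin{proof}
Fix $i$ and a good line $m$ missing $x_i$. The map sending $y\in m$ to the line through $\iota(x_i)$ and $\iota(y)$ is induced by a projectivity over $k$. It sends the three points of $m$ on the lines $[x_i,x_{i'}]$, $i'\neq i$, to lines defined over $\K$. So it is itself defined over $\K$, and $\Lambda_\mu$ is defined over $\K$ for every line $\mu$ through $x_i$. Each point of $X$ lies on two distinct such lines, so $\iota(X)\subset\mP^2(\K)$.

For any good $m$, the isomorphism $C_m\to\Lambda_m$ now maps $\K$-points to $\K$-points. So it is defined over $\K$, and $\iota(m)=\Lambda_m(\K)$. The lines through $x_1$ correspond to all the $\K$-lines through $\iota(x_1)$, so $\iota$ is onto $\mP^2(\K)$.

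Let $m$ be bad, and let $\Lambda$ be the line of $\mP^2(\K)$ joining two points of $\iota(m)$. It is not the image of a good line, so any two points of $\iota^{-1}(\Lambda)$ are joined by a bad line. There are at most $6b<q$ bad lines. By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, $r$ non-collinear points of a linear space determine at least $r$ lines. So $\iota^{-1}(\Lambda)$ is contained in one line, which must be $m$. Thus $\iota(m)$ is a proper subspace of $\mP^2(\K)$ with more than one point, that is, a line.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
For a good line $m$, write $\iota(m)=\mP(E_m)$ and choose a parametrization $f_m:E_m\to V$ inducing $\iota^{-1}$. Then $A\circ f_m$ and $\varphi|_{E_m}$ define the same map by forms without common zeros. So $A\circ f_m=c_m\varphi|_{E_m}$ with $c_m\in k^*$. Evaluating at the intersection of two good lines shows that $c_m/c_{m'}\in\K^*$. We can therefore rescale the $f_m$ so that all $c_m$ are equal. They then agree at intersections and define a map $f:\K^3\to V$.

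The lines through $x_2$ and $x_3$ are good, so $f(1,u,v)$ has degree at most $d$ in each variable separately. By interpolation it is a polynomial, of total degree at most $2d<q$. The lines through $x_1$ are good as well, so this polynomial has degree at most $d$ on every line through the origin. Its homogeneous parts of degree greater than $d$ therefore vanish. Its homogenization in degree $d$ agrees with $f$ on every line through $x_1$, and hence everywhere. By Lemma \ref{lem:coll}, $\cP$ is standard.
\end{proof}

\subsection{Conclusion}

Under the hypotheses of Main Result \ref{main1}, every plane of $\cP$ is standard by Proposition \ref{prop:large}. Proposition \ref{prop:reduce} then gives the result.

For Main Result \ref{main2}, suppose that $\dim V\ge\binom{n+d}{d}$. If $\K$ is infinite, every plane is standard by Proposition \ref{prop:large}. If $\K$ is finite, this follows from Proposition \ref{prop:max}, combined with Proposition \ref{prop:dim} when $n\ge3$. By Proposition \ref{prop:reduce}, $X$ is an admissible projection of the Veronese variety of $\K^{n+1}$, with $V\cong\Gamma(\K^{n+1})/Z$. Comparing dimensions gives $Z=0$. This proves both Main Results.

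\end{document}
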